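\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
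\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\WN}{\mathcal{W}^{\mathcal{N}=2}_{\infty}}
\newcommand{\CN}{\mathcal{C}_{\mathcal{N}=2}}
\newcommand{\tcW}{\widetilde{\mathcal{W}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Rep}{Rep}

\title{Ideals of the $\mathcal{N}=2$ supersymmetric $\mathcal{W}_{\infty}$-algebra and dualities of non-simple $Y$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\noindent ABSTRACT. The universal $2$-parameter vertex algebra $\WN$ of Creutzig, Kovalchuk, Linshaw, Song and Suh has quotients $\CN^{\psi}(n,r|s)$, which are cosets of $\cW$-superalgebras by affine $\gl_{r|s}$. In 2018, Proch\'azka and Rap\v{c}\'ak conjectured a duality $\psi\leftrightarrow\psi^{-1}$ among these cosets. It was known only for $rs=0$, where the cosets are generically simple. We prove it for all $n,r,s$ and all irrational $\psi$. To do so, we define $\WN$ over a polynomial ring, compute its Shapovalov determinant in every weight, and classify its ideals for irrational $\psi$. In particular, the known truncation curves are the only ones. We also show that for $rs>0$ no strong generator decouples, which disproves the conjectured generating type. The same method proves the Gaiotto--Rap\v{c}\'ak triality conjecture for arbitrary labels.

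\section{Introduction}

Principal $\cW$-algebras of type $A$ satisfy Feigin--Frenkel duality \cite{FF} and have a coset realization \cite{ACL}. Gaiotto and Rap\v{c}\'ak \cite{GR} conjectured that both are instances of a triality among vertex algebras $Y^{\psi}_{N_1,N_2,N_3}$, which are cosets of hook-type $\cW$-superalgebras by affine $\gl_{r|s}$. Proch\'azka and Rap\v{c}\'ak \cite{PR1} proposed similar dualities with $\cN=2$ supersymmetry. The known cases are proven by realizing both sides as the simple quotient of a universal algebra along one curve. When $rs>0$ the coset is not simple, and its curve does not determine it. We remove this obstacle by finding all the ideals.

\subsection{Dualities of $\cN=2$ $Y$-algebras}
The algebra $\WN$ was predicted by Candu and Gaberdiel \cite{CG} and constructed by Creutzig, Kovalchuk, Linshaw, Song and Suh \cite{CKLSS1}. It is freely generated of type
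\begin{equation}\label{type}
\cW\Big(1,2^2,3^2,\dots;\big(\tfrac32\big)^2,\big(\tfrac52\big)^2,\dots\Big).
\end{equation}
The generators form \emph{diamonds}, the $i^{\text{th}}$ of which has weights $i,i+\frac12,i+\frac12,i+1$. Among its quotients are the cosets
\[
\CN^{\psi}(n,r|s)=\mathrm{Com}\big(V^{k+1}(\gl_{r|s}),\cW^k(\mathfrak{sl}_{n+r+1|n+s},F_{n+1|n})\big),\qquad \psi=k+r-s+1.
\]
Section \ref{sec:hook} gives a definition that includes the special cases $n=0$ and $s=r+1$. Our main result is the following.

\begin{theorem}\label{thm:duality}
For all $n,r,s\geq0$ and all $\psi\in\CC\setminus\QQ$,
\[
\CN^{\psi}(n,r|s)\cong
\begin{cases}
\CN^{\psi^{-1}}(r-s,\,n+s|s), & r\geq s,\\
\CN^{\psi^{-1}}(s-r-1,\,r|n+r+1), & r<s.
\end{cases}
\]
Both sides are the full commutants at the given level. The isomorphism also holds for the $1$-parameter vertex algebras over $\CC(\psi)$.
\end{theorem}

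The $1$-parameter statement is the conjecture of \cite{PR1} as formulated in \cite[Conjecture 9.1]{CKLSS1}. The case $rs=0$, which includes Ito's conjecture, is \cite[Theorem 9.2]{CKLSS1}. The sequel \cite[Theorem C]{CKLSS2} treats a second family, again assuming that one label is zero.

\subsection{The structure of $\WN$}
Write $\psi=b^2$, let $\mu$ be a second parameter, and set
\begin{equation}\label{param}
c=\tfrac34\big((b-b^{-1})^2-\mu^2\big),\quad
\mu_{n,d}=(2n+1)b-\frac{2d+1}{b},\quad
c_{n,d}=-\frac{3(n\psi-d)((n+1)\psi-d-1)}{\psi}.
\end{equation}
Then $c-c_{n,d}=-\frac34(\mu-\mu_{n,d})(\mu+\mu_{n,d})$, and $\CN^\psi(n,r|s)$ has central charge $c_{n,r-s}$.

\begin{theorem}\label{thm:det}
The algebra $\WN$ has a form $\tcW$ over the polynomial ring $\CC[c,\mu]$ which is freely generated of type \eqref{type}. Up to a nonzero constant, its Shapovalov determinant in weight $\Delta$ is
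\begin{equation}\label{det}
\prod_{n,r,s\geq0}(c-c_{n,r-s})^{k_\Delta(n,r|s)},
\end{equation}
where $k_\Delta(n,r|s)=\operatorname{rank}\tcW[\Delta]-\dim\CN^\psi(n,r|s)[\Delta]$ for irrational $\psi$. The specialization $\tcW(c,\mu)$ is simple if and only if $\mu\notin(2\ZZ+1)b+(2\ZZ+1)b^{-1}$. The truncation curves in \cite[Theorem 8.1]{CKLSS1} are the only truncation curves of $\WN$.
\end{theorem}

\begin{theorem}\label{thm:ideals}
Let $\psi\notin\QQ$, $n\geq0$ and $d\in\ZZ$.
\begin{enumerate}
\item The nonzero proper ideals of $\tcW(c_{n,d},\mu_{n,d})$ form a chain $\cI_0\supsetneq\cI_1\supsetneq\cdots$. The quotient by $\cI_j$ is $\CN^\psi(n,r|s)$, where $r-s=d$ and $\min(r,s)=j$.
\item If $rs>0$, the infinite type \eqref{type} is the minimal strong generating type of $\CN^\psi(n,r|s)$.
\end{enumerate}
\end{theorem}

A finite generating type was proposed in \cite[Conjecture 6.3]{CKLSS1}. By (2), that conjecture fails whenever $rs>0$.

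\subsection{Triality}
Our method also applies without supersymmetry.

\begin{theorem}\label{thm:triality}
For all $N_1,N_2,N_3\geq0$ and all transcendental $\psi$, or equivalently over $\overline{\CC(\psi)}$,
\[
Y^{\psi}_{N_1,N_2,N_3}\cong Y^{\psi^{-1}}_{N_2,N_1,N_3}\cong Y^{1-\psi}_{N_1,N_3,N_2}.
\]
If $N_1N_2N_3>0$, these algebras are not strongly finitely generated.
\end{theorem}

Creutzig and Linshaw \cite{CL2} proved the triality when one label is zero. The general case is listed as open in \cite[Conjecture 2.2]{CKLSS2}, whose coset definition we use. For these cosets, the last assertion disproves the generating type proposed in \cite{PR2}.

\subsection{Method and related work}
We let the superdimension $r-s$ vary by working in Deligne's category $\Rep(GL_t)$ \cite{D}. Affine Lie algebras and vertex algebras in this category were studied by Etingof \cite{E}, Zeng \cite{Z} and Riesen \cite{Ri}. Theorem \ref{thm:ideals}(1) is a vertex algebra analogue of Coulembier's theorem that its tensor ideals form a chain \cite{Co}. Part (2) is modelled on the fact that supersymmetric polynomials are not finitely generated \cite{St}. Large level limits are taken from \cite{CL1,CL2}, and the use of super invariant theory for these cosets from \cite{CL2,CKLSS1}. We prove \eqref{det} in the classical way, by finding factors and comparing degrees, as in \cite{KK}. For $\cW_{1+\infty}$, such determinants were computed in low weights by Proch\'azka \cite{P}.

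We rely on the constructions of the universal algebras and on their known truncation curves; see Theorems \ref{input2} and \ref{input0}. We make no claim about the full commutants at rational $\psi$, or about the gluings in \cite{PR1} of other generating types.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation. In Section \ref{sec:interp} we construct $Y$-algebras of complex rank, and in Section \ref{sec:ideals} we find their ideals and study strong generators. Theorem \ref{thm:det} is proven in Section \ref{sec:det}, Theorems \ref{thm:duality} and \ref{thm:ideals} in Section \ref{sec:FF}, and Theorem \ref{thm:triality} in Section \ref{sec:tri}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Shapovalov form}
Our vertex algebras are superalgebras $\cV=\bigoplus_{\Delta\in\frac12\ZZ_{\geq0}}\cV[\Delta]$, with $\cV[0]$ spanned by $\mathbf 1$. As in \cite{Lin}, the \emph{Shapovalov form} on $\cV[\Delta]$ is given by $\langle u,v\rangle\mathbf 1=u_{(2\Delta-1)}v$.

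Suppose that $\cV$ is conformal and defined over $\CC$. Its ideals are graded, and the ideal generated by $v$ is spanned by the vectors $u_{(m)}v$ \cite[Section 4.5]{LL}. In all our examples the weight one fields are primary. Then $\cV$ is spanned by derivatives of quasi-primary vectors, and quasi-primaries of different weights have zero two-point function. Hence the radical of the form is the maximal proper ideal.

\subsection{Hook-type $\cW$-algebras and $Y$-algebras}\label{sec:hook}
For a superspace $M$, let $V^\psi(\gl(M))$ be the affine vertex algebra of the form
\[
(\psi-\operatorname{sdim}M)\str(aa')+\str(a)\str(a').
\]
Let $\cW^\psi(\gl(M),F)$ be its reduction for the Dynkin grading. We write $\cE(m)$ and $\cS(m)$ for the $bc$- and $\beta\gamma$-systems of rank $m$.

Fix $n\geq0$, and let $U=\CC^{r|s}$ and $d=r-s$. We treat two families together. In the \emph{$\cN=2$ family} set $E=\CC^{n+1|n}$ and $\kappa=\psi$. In the \emph{$\cN=0$ family} set $E=\CC^n$ and $\kappa=\psi-1$. Let $\fg=\gl(E\oplus U)$, and let $F$ be a principal nilpotent in the even part of $\gl(E)$. Define
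\[
\cA^\psi(U)=
\begin{cases}
\cW^\psi(\fg,F), & n\geq1,\\
V^\psi(\fg)\otimes\cE(r)\otimes\cS(s), & n=0,\ \cN=2,\\
V^\psi(\fg)\otimes\cS(r)\otimes\cE(s), & n=0,\ \cN=0.
\end{cases}
\]
This algebra contains $V^\kappa(\gl(U))$, embedded diagonally if $n=0$. For $\cN=0$ set $\fa=\gl(U)$. For $\cN=2$, let $I$ and $I_U$ be the currents of the identity matrices of $\fg$ and $\gl(U)$. Then $J=I-I_U$ commutes with $V^\kappa(\gl(U))$ and has norm $\psi$, and we set $\fa=\CC J\oplus\gl(U)$. In both cases the Sugawara vector is $L^\fa=\frac1{2\kappa}\sum_i\no{a^ia_i}$, for bases dual under the supertrace form extended by $(J|J)=1$.

Let $\cC^\psi(U)$ be the commutant of the currents $\fa$ in $\cA^\psi(U)$. Its conformal vector is $L=L^{\cA}-L^\fa$. For $\cN=0$ it is $Y^\psi_{s,r,r+n}$, and one sets $Y^\psi_{N_1,N_2,N_3}=Y^{1-\psi}_{N_1,N_3,N_2}$ if $N_2>N_3$.

For $\cN=2$ it is the algebra $\CN^\psi(n,r|s)$ of \cite{CKLSS1}. Indeed, if $d\neq-1$ then $I$ generates a Heisenberg tensor factor, whose removal replaces $\gl$ by $\mathfrak{sl}$. If $d=-1$, then $I$ is isotropic and $I,I_U$ generate a nondegenerate Heisenberg algebra. Its commutant maps isomorphically onto the $U(1)$-invariants of $\mathrm{Com}(I)/(I)$, and this subquotient is the algebra attached to $\mathfrak{psl}$.

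By \cite{KW1}, $\cA^\psi(U)$ is freely generated by
\begin{equation}\label{gens}
\fa\oplus Z_0\oplus(X_0\otimes U)\oplus(Y_0\otimes U^*),
\end{equation}
where the graded superspaces $Z_0$ and $X_0\cong Y_0$ do not depend on $U$.
\begin{itemize}
\item For $\cN=2$, $Z_0$ consists of the first $n$ diamonds, and $X_0$ has an odd vector of weight $\frac{n+1}2$ and an even vector of weight $\frac{n+2}2$.
\item For $\cN=0$, $Z_0$ has even vectors of weights $1,\dots,n$, and $X_0$ has one even vector of weight $\frac{n+1}2$.
\end{itemize}
We write $P_{x,i}$ and $Q_y^i$ for the generators in the last two summands of \eqref{gens}. Put $X=\CC[\partial]\otimes X_0$, and similarly for $Y$ and $Z$. With $z$ an even variable of weight one,
\begin{equation}\label{Sigma}
Z\oplus(X\otimes Y)\cong\CC[\partial]\otimes\Sigma,\qquad \Sigma=Z_0\oplus(\CC[z]\otimes X_0\otimes Y_0).
\end{equation}
For $\cN=2$ the space $\Sigma$ has type \eqref{type}, and its second summand consists of the diamonds with $i>n$. For $\cN=0$ it has one vector in each weight $1,2,3,\dots$.

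\begin{theorem}[{\cite[Theorems 3.5 and 3.6]{CL2}}]\label{generic}
The large level limit of $\cA^\psi(U)$ is a simple free field algebra, and $\cA^\psi(U)$ is simple for generic $\psi$.
\end{theorem}

These algebras are defined over $\QQ(\psi)$, so such generic statements hold at every transcendental $\psi$.

\subsection{The universal algebra}
Let $H,G^\pm,L$ generate the $\cN=2$ superconformal algebra of central charge $c$, with $\langle H,H\rangle=c/3$ and $G^+_{(0)}G^-=L+\frac12\partial H$. Put $T=L-\frac3{2c}\no{HH}$. A field $W=W^{2,\bot}$ of weight two defines diamonds $W^{i,*}$ for $i\geq2$ by
\begin{equation}\label{rec}
W^{i,\pm}=\mp G^\pm_{(0)}W^{i,\bot},\qquad
W^{i,\top}=\big(G^+_{(0)}G^-_{(0)}-\tfrac12\partial\big)W^{i,\bot},\qquad
W^{i+1,\bot}=W^{2,\top}_{(1)}W^{i,\bot}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2, Section 7, Theorem 8.1]{CKLSS1}}]\label{input2}
The algebra $\WN$ is freely generated by $H,G^\pm,L$ and the fields \eqref{rec}, where $W$ is $\cN=2$ primary of charge zero and
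\[
\langle W,W\rangle=\omega,\qquad W_{(1)}W=\tfrac{4\omega}{c-1}T+\lambda W.
\]
Its structure constants lie in $\CC[c,\lambda,\omega]$ with $c(c-1)(c+3)\omega$ inverted. Rescaling $W$ replaces $(\lambda,\omega)$ by $(a\lambda,a^2\omega)$. The automorphism group $\mathrm O_2$ of the $\cN=2$ algebra acts and fixes $W$. For every $n\geq0$ and all large $r$, the $1$-parameter algebra $\CN^\psi(n,r|0)$ is a quotient, with $\mu=\mu_{n,r}$ and
\begin{equation}\label{lamom}
\lambda=\frac{(c+3)\mu}{c-1},\qquad
\omega=\frac{c\,(c-c_{0,1})(c-c_{1,0})}{24(c-1)}=\frac{c\,\big(3(c-1)^2+2(c-3)\mu^2\big)}{8(c-1)}.
\end{equation}
\end{theorem}

The cited result is stated for all labels, but we need only large $r$ and $s=0$. To compare \eqref{lamom} with the formula for $\lambda^2/\omega$ given there, put $x=n\psi-r$ and use
\begin{gather*}
2x+\psi-1=b\mu,\qquad x(x+\psi-1)=-\tfrac{\psi c}3,\qquad (1-x)(x+\psi)=\tfrac{\psi(c+3)}3,\\
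(x+1)(x+\psi-2)=-\tfrac\psi3(c-c_{0,1}),\qquad (x-\psi)(x+2\psi-1)=-\tfrac\psi3(c-c_{1,0}).
\end{gather*}

Let $K=\CC(b,\mu)$, and let $\cW_K$ be $\WN$ over $K$ with parameters \eqref{lamom}. It is defined over $\CC(c,\mu)$. Set $\gamma=3(b-b^{-1})$ and $D=4W-\lambda T$. Since $\lambda^2+\frac{32\omega}{c-1}=\gamma^2$, we have
\begin{equation}\label{DD}
D_{(1)}D=2\gamma^2T,\qquad \langle D,T\rangle=-\tfrac12(c+3)\mu .
\end{equation}
The weight two commutant of $H$ has basis $T,D$. The solutions of $v_{(1)}v=2v$ in it are $0$, $T$ and the Virasoro vectors $\frac12(T\pm D/\gamma)$ found in \cite{CKLSS1}. We will replace $W$ by the non-primary field
\begin{equation}\label{newW}
\tW=W-\frac{\mu}{c-1}\Big(L-\frac32\no{HH}\Big)=\frac14(D+\mu T)+\frac{3\mu}{2c}\no{HH}.
\end{equation}

\section{$Y$-algebras of complex rank}\label{sec:interp}

This section and the next apply to both families.

\subsection{Interpolation}
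Let $R$ be the localization of $\CC[\psi,t]$ at all $m\psi+m't+m''$ with $m,m',m''\in\ZZ$ and $m\neq0$. We use Deligne's category $\Rep(GL_t)$ over $R$, allowing superspaces as multiplicity spaces. It is generated by an object $\bU$ of dimension $t$ and its dual. Morphisms are linear combinations of oriented Brauer diagrams, and idempotents split. We write $\Gamma=\mathrm{Hom}(\mathbf 1,-)$, including odd morphisms.

For $\psi\notin\QQ$ and $U=\CC^{r|s}$, setting $t=d$ and $\bU=U$ defines an \emph{evaluation} functor to $\gl(U)$-modules. Diagrams of a given size act linearly independently when $U=\CC^r$ and $r$ is large. This gives the following principle.
\begin{equation}\label{principle}
\text{An identity of morphisms holds if it holds for $U=\CC^r$, all large $r$ and all $\psi\notin\QQ$.}
\end{equation}

We also need a filtration. Give $\psi$ \emph{degree} $1$ and $t$ degree $0$, so that the degree of a scalar is its order of growth in $\psi$. A free generator of weight $\Delta$, and each of its derivatives, has degree $\Delta$. Degrees add in PBW monomials, and the degree of a vector is the largest degree of its terms.

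\begin{lemma}\label{lem:A}
There is a vertex algebra $\bA$ with weight spaces in $\Rep(GL_t)$, defined over $\QQ[\psi,t]$, which evaluates to $\cA^\psi(U)$ for every $U$. It is freely generated by \eqref{gens} with $\bU$ in place of $U$, and
\begin{equation}\label{deg}
\deg(u_{(m)}v)\leq\deg u+\deg v\quad(m<0),\qquad \deg(u_{(m)}v)\leq\deg u+\deg v-1\quad(m\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Let $n=0$, and identify $\cA^\psi(U)$ with a symmetric algebra by symmetrization. The brackets of generators are built from matrix multiplication and the supertrace. Wick's formula therefore expresses all products by diagrams with coefficients in $\QQ[\psi,t]$, and the axioms follow from \eqref{principle}. The inequalities \eqref{deg} hold for generators, hence in general.

For $n\geq1$ the same applies to the complex $C^-$ of \cite[Section 4]{KW1}, whose cohomology is the $\cW$-algebra. It is generated by currents indexed by $\fg_{\leq0}$, neutral fields indexed by $\fg_{1/2}$, and ghosts indexed by $\fg_{>0}^*$. Assign to a generator of weight $\Delta$, and to its derivatives, the auxiliary grade $\Delta-\frac12$. The differential is $\mathrm d'+\mathrm d''$, where $\mathrm d'$ is the Koszul differential of the split surjection $\operatorname{ad}F:\fg_{\leq1/2}\to\fg_{<0}$, and $\mathrm d''$ lowers the grade. Neither raises the degree, because on generators $\psi$ occurs only linearly and in front of the derivative of a ghost.

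Let $h$ be the Koszul homotopy. Then $h\mathrm d''$ is nilpotent in each weight. By the homological perturbation lemma, the cocycles of ghost number zero form a direct summand $\bA\cong\Sym(\CC[\partial]\otimes\fg^F)$, compatibly with evaluation. The inclusion and the projection do not raise the degree. The passage to normally ordered monomials in the images of $\fg^F$ is unipotent for the grade and does not raise the degree. So these images generate $\bA$ freely, and the degree filtration of $\bA$ is the one induced from $C^-$. This gives \eqref{deg}.
\end{proof}

For $a\in\fg^F$ let $w_a$ be the corresponding generator. By the Sugawara formula and the explicit formula of \cite{KW2}, $\psi L^\cA$ is an element of $\Gamma(\bA)$ with polynomial coefficients and degree at most $2$. For $n\geq1$ it equals $-w_F$ modulo the subalgebra generated in weight one.

Now rescale each generator of weight $\Delta$ by $\psi^{1/2-\Delta}$. By \eqref{deg}, the singular OPEs of the rescaled generators have degree at most $0$. Their monomials therefore span a form $\bA_\infty$ of $\bA$ over the functions that are bounded as $b\to\infty$, and at $b=\infty$ these OPEs become scalars. This is the large level limit of Theorem \ref{generic}. Note that
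\begin{equation}\label{bounded}
\text{every vector of positive weight and degree at most $\tfrac12$ lies in $\bA_\infty$.}
\end{equation}

\subsection{The coset}
Let $\Omega=\sum_{m>0}\sum_ia^i_{(-m)}(a_i)_{(m)}$. By \eqref{deg}, $\Omega/\kappa$ does not raise the degree.

\begin{lemma}\label{lem:pi}
There is an idempotent endomorphism $\pi$ of $\bA$ with $a_{(m)}\pi=0=\pi a_{(-m)}$ for all $a\in\fa$ and $m>0$. In each weight it is a finite product of factors $1-\Omega/(m\kappa+m't+m'')$, with $m\in\ZZ_{>0}$ and $m',m''\in\frac12\ZZ$. In particular it does not raise the degree.
\end{lemma}

\begin{proof}
For $U=\CC^r$ and $\psi\notin\QQ$, the algebra $\cA^\psi(U)$ is a direct sum of irreducible Weyl modules for $\widehat\fa$. We have $\kappa L^\fa_{(1)}=\frac12\mathrm{Cas}+\Omega$. So on an $\fa$-isotypic vector at depth $m$ in a Weyl module, $\Omega$ acts by $m\kappa$ plus half a difference of two Casimir eigenvalues. On the $\gl_r$-module of a bipartition, the Casimir acts by $r$ times the number of boxes plus twice the sum of their contents. In bounded weight only finitely many bipartitions occur, independently of $r$. Hence one product of the stated form kills all vectors of positive depth for all large $r$, and it fixes the top levels. Now apply \eqref{principle}.
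\end{proof}

Since $1-\pi$ is divisible by $\Omega$, the kernel of $\pi$ is the sum of the images of the $a_{(-m)}$. Its image $\bP$ is the common kernel of the $a_{(m)}$ for $m>0$, that is, it consists of the \emph{primary} vectors. Both statements remain true after any evaluation. By the PBW theorem and the Cauchy formula,
\[
\bP\cong\Sym\big(Z\oplus(X\otimes\bU)\oplus(Y\otimes\bU^*)\big)=\bigoplus_{\nu,\nu'}\Sym Z\otimes\Sch_\nu X\otimes\Sch_{\nu'}Y\otimes\Sch_\nu\bU\otimes\Sch_{\nu'}\bU^*,
\]
where $\Sch_\nu$ is the Schur functor of the partition $\nu$. Define $\bC_n=\Gamma(\bP)$. This is the commutant of $\fa$ in $\Gamma(\bA)$, so it is an ordinary conformal vertex algebra over $R$. As $\mathrm{End}(\bU^{\otimes m})$ is the group algebra of the symmetric group,
\begin{equation}\label{decomp}
\bC_n\cong R\otimes\bigoplus_\nu M_\nu\cong R\otimes\Sym\big(Z\oplus(X\otimes Y)\big),\qquad M_\nu=\Sym Z\otimes\Sch_\nu X\otimes\Sch_\nu Y .
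\end{equation}
Write $\bC_n(\psi,d)$ for its fibre at $\psi\notin\QQ$ and $t=d\in\ZZ$.

\begin{proposition}\label{prop:ev}
Evaluation is a surjective homomorphism $\bC_n(\psi,r-s)\to\cC^\psi(\CC^{r|s})$. Its kernel is the sum of the $M_\nu$ for which $\nu$ contains the box $(r+1,s+1)$.
\end{proposition}

\begin{proof}
The coset is the space of $\gl(U)$-invariant primary vectors. The module $\Sch_\nu U$ vanishes exactly when $(r+1,s+1)\in\nu$, and the nonzero ones are simple and pairwise non-isomorphic \cite{BR}. Now apply Schur's lemma.
\end{proof}

Let $k_\Delta(n,r|s)$ be the dimension of this kernel in weight $\Delta$. By \eqref{Sigma}, this agrees with the notation of Theorem \ref{thm:det}.

\subsection{The Shapovalov form in complex rank}
The form defines a morphism $\beta_\Delta:\bP[\Delta]\to\bP[\Delta]^*$. Let $g_\Delta\in R$ be the determinant of $\Gamma(\beta_\Delta)$ in bases given by \eqref{decomp} and its dual. Call a point $(\psi,d)$ with $\psi\notin\QQ$ and $d\in\ZZ$ \emph{regular} if no $g_\Delta$ vanishes there.

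\begin{lemma}\label{lem:gram}
\begin{enumerate}
\item Up to signs, the Gram matrix of $\bC_n[\Delta]$ is the product of $\Gamma(\beta_\Delta)$ and the diagonal matrix acting on $M_\nu$ by $\dim\Sch_\nu\bU$. Its determinant is a nonzero constant times
\[
g_\Delta\prod_{r,s\geq0}(t-r+s)^{k_\Delta(n,r|s)}.
\]
\item If $(\psi,d)$ is regular and $\operatorname{sdim}U=d$, every nonzero homogeneous $v\in\cC^\psi(U)$ generates the unit ideal of $\cA^\psi(U)$.
\item If $\psi$ is transcendental, then $(\psi,d)$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The canonical invariants of $\Sch_\nu\bU\otimes\Sch_\nu\bU^*$ and of its dual pair to $\dim\Sch_\nu\bU$. This is a nonzero constant times $\prod_{(i,j)\in\nu}(t+j-i)$, which proves (1).

Let $\cP$ be the evaluation of $\bP$. At $(\psi,d)$, the spaces $\Gamma(\bP[\Delta])$ and $\Gamma(\bP[\Delta]^*)$ map onto the invariants of $\cP[\Delta]$ and $\cP[\Delta]^*$. These two spaces of invariants have the same dimension. If $\Gamma(\beta_\Delta)$ is invertible, the induced map between them is surjective, hence injective. So $v$ pairs nontrivially with $\cP$, which proves (2).

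For (3), take $r$ and $s$ so large that both evaluation maps are bijective. A vector of $\cC^\psi(U)$ commutes with the $a_{(-m)}$, so it is orthogonal to $\ker\pi$. By Theorem \ref{generic}, it cannot also be orthogonal to $\cP$ unless it is zero. Hence $\Gamma(\beta_\Delta)$ is injective.
\end{proof}

\section{Ideals and strong generators}\label{sec:ideals}

\subsection{Ideals}
Fix $(\psi,d)$. For $j\geq0$, let $\cI_j\subset\bC_n(\psi,d)$ be the kernel in Proposition \ref{prop:ev} for the pair with $r-s=d$ and $\min(r,s)=j$. Let $\cI_{-1}$ be the whole algebra. These ideals decrease strictly, and $\cI_j[\Delta]=0$ for fixed $\Delta$ and large $j$.

\begin{theorem}\label{thm:chain}
If $(\psi,d)$ is regular, every nonzero ideal of $\bC_n(\psi,d)$ is one of the $\cI_j$, $j\geq-1$.
\end{theorem}

\begin{proof}
Fix $j\geq0$ with its space $U=\CC^{r|s}$. Let $v\neq0$ be homogeneous in $\cC=\cC^\psi(U)=\bC_n(\psi,d)/\cI_j$. We claim that the ideal of $\cC$ generated by $v$ contains $\cI_{j-1}/\cI_j$.

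Write $\cA=\cA^\psi(U)$ and $\cP=\pi\cA$. By Lemma \ref{lem:gram}(2) and skew-symmetry, $\cA=\sum_{k,m}\partial^kv_{(m)}\cA$. The operators $v_{(m)}$ and $L_{(0)}$ supercommute with $\widehat\fa$, so they commute with $\pi$. Also $\pi\partial=L_{(0)}\pi$, because $L^\fa_{(0)}\cA\subset\ker\pi$. Therefore
\begin{equation}\label{onto}
\bigoplus_{k,m}\cP\longrightarrow\cP,\qquad (p_{k,m})\mapsto\sum L_{(0)}^kv_{(m)}p_{k,m},
\end{equation}
is a surjection of $\gl(U)$-modules.

The space $\cI_{j-1}/\cI_j$ is the sum of the $M_\nu$ such that $\nu$ contains the $r\times s$ rectangle but not the box $(r+1,s+1)$. For such $\nu$ the module $\Sch_\nu U$ is typical: the pairings of its shifted highest weight with the odd positive roots are the hook lengths of the boxes in that rectangle. It is therefore projective among finite-dimensional weight modules \cite{K}, and so is $\Sch_\nu U\otimes\Sch_\nu U^*$.

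Each homogeneous $w\in M_\nu$ is the image of the canonical invariant under a homomorphism $\Sch_\nu U\otimes\Sch_\nu U^*\to\cP$. Lift this homomorphism through \eqref{onto}. We get $w=\sum L_{(0)}^kv_{(m)}p_{k,m}$ with invariant $p_{k,m}$, that is, with $p_{k,m}\in\cC$. This proves the claim.

Now let $\cI\neq0$ be an ideal, and let $j\geq0$ be minimal with $\cI\not\subset\cI_j$. Then $\cI\subset\cI_{j-1}$. By the claim, $\cI+\cI_i\supset\cI_{i-1}$ for all $i\geq j$, so $\cI+\cI_i=\cI_{j-1}$ for all such $i$. Taking $i$ large in each weight gives $\cI=\cI_{j-1}$.
\end{proof}

\subsection{Strong generators}

\begin{theorem}\label{thm:nodecouple}
Let $\psi\notin\QQ$ and $r,s\geq1$. A homogeneous strong generating set of $\cC^\psi(\CC^{r|s})$ has at least $\dim\Sigma[\Delta]$ elements of weight $\Delta$.
\end{theorem}

\begin{proof}
Let $\cC_+$ be the part of positive weight. Let $C_1\subset\cC_+$ be the span of the derivatives and normally ordered products of elements of $\cC_+$. We must show that $\dim(\cC_+/C_1)[\Delta]\geq\dim\Sigma[\Delta]$. By Proposition \ref{prop:ev}, the cosets are the fibres of a vertex algebra which is free over $R/(t-d)$. The dimension in question is thus upper semicontinuous in $\psi$, and we may assume that $\psi$ is large.

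Zhu's $C_2$-quotient of $\cA=\cA^\psi(U)$ is the free supercommutative algebra on \eqref{gens}. Let the first basis vector of $U$ be even, and let $\Pi\in\gl(U)$ be the projection onto the span of this vector and one odd basis vector. Define $\rho:\cA\to\CC[z]\otimes\Sym(Z_0\oplus X_0\oplus Y_0)$ through the $C_2$-quotient by
\[
a\mapsto z\str(\Pi a)\ \ (a\in\gl(U)),\qquad J\mapsto0,\qquad w\mapsto w\ \ (w\in Z_0),\qquad P_{x,i}\mapsto\delta_{i1}x,\qquad Q^i_y\mapsto\delta_{i1}y.
\]
The invariants in $\Sym(\gl(U))$ are generated by the supertraces of powers \cite{S}, and these vanish at $z\Pi$. Hence for $v\in\cC_+$, each monomial of $\rho(v)$ has a factor from $Z_0$ or factors from both $X_0$ and $Y_0$. Let $\sigma(v)$ be the component of $\rho(v)$ in $\Sigma$. Then $\sigma$ vanishes on $C_1$, and it suffices to show that $\sigma$ is onto in weight $\Delta$.

For $w\in Z_0$ we have $\sigma(\pi w)=w$. Indeed, $\rho(\ker\pi)$ is divisible by $z$, and the multiples of $z$ in $\Sigma$ have weight at least $n+2$, which exceeds the weight of $w$.

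The generators $P_{x,i}$ and $Q^i_y$ are primary, since vectors of nonzero $I_U$-charge have weight at least $\frac{n+1}2$. The operator $\nabla=\kappa L_{(0)}$ commutes with $\widehat\fa$, and on primary vectors it equals $\kappa\partial-\sum a^i_{(-1)}(a_i)_{(0)}$. Consider the invariant contraction
\[
v=\sum_i\pm\no{Q^i_y\,\nabla^kP_{x,i}},
\]
with $k$ chosen so that its weight is $\Delta$. It has degree at most $\Delta$, and $\rho(v)=\pm z^kxy$. For $m>0$,
\[
a_{(m)}v=\sum_i\pm(a_{(0)}Q^i_y)_{(m-1)}\nabla^kP_{x,i}
\]
has degree at most $\Delta-1$ by \eqref{deg}. So $\Omega v/\kappa$, and hence $\pi v-v$, has degree at most $\Delta-1$. A monomial of weight $\Delta$ without derivatives has degree $\Delta$. Therefore $\sigma(\pi v)=\pm z^kxy+O(\psi^{-1})$, and $\sigma$ is onto for large $\psi$.
\end{proof}

\section{The Shapovalov determinant of $\WN$}\label{sec:det}

We now consider the $\cN=2$ family and adjoin $b$ to $R$. Let $B=\CC[b^{\pm1},\mu]$. For each $n$, the substitution $\mu=\mu_{n,t}$ identifies $B$ with $\CC[b^{\pm1},t]$. It makes $R$ a localization of $B$, with fraction field $K$. Note that $c$ is a unit of $R$ if $n\geq1$, and is $t$ times a unit if $n=0$.

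\subsection{The generators of low weight}

\begin{lemma}\label{lem:generic}
There is an isomorphism $\cW_K\cong K\otimes_R\bC_n$ under which $H,G^\pm,L$ lie in $\bC_n$ and have degree at most $1$. As elements of $\Gamma(\bA)$, the fields $H$ and $L$ have coefficients in $\CC[\psi^{\pm1},t]$.
\end{lemma}

\begin{proof}
We take $L=L^\cA-L^\fa$. Let $u$ be the current of the projection onto the odd part of $E$ if $n\geq1$, and the charge current of the free fields if $n=0$. The vector $\Omega u$ is a central element of $\fa$, so $H=u-\Omega u/\psi$ lies in $\bC_n$. Moreover $H_{(0)}=u_{(0)}$ on $\bC_n$.

The module $\bC_n[\frac32]$ has a basis $g^\pm$ of $H$-charge $\pm1$ and degree $\frac32$. For $n\geq1$ it consists of the generators $w_{f^\pm}$, where $f^\pm\in\gl(E)^F_{-1/2}$ and $[f^+,f^-]=F$. For $n=0$ it consists of the two contractions of an off-diagonal current with a free field. The coefficient of $w_F$ (for $n=0$, of the contraction of two off-diagonal currents) is $\pm1$ in $g^+_{(0)}g^-$ and $\pm\psi^{-1}$ in $L$. Put $G^\pm=g^\pm/b$, choosing the sign of $g^-$ so that this coefficient is the same in $G^+_{(0)}G^-$ and in $L$.

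Fix $\Delta\geq2$ and let $r$ be large. Both $\bC_n|_{t=r}$ and $\WN|_{\mu=\mu_{n,r}}$ map onto $\CN^\psi(n,r|0)$. By Proposition \ref{prop:ev} and \eqref{Sigma}, both maps are bijective in weights at most $\Delta$. The weight spaces of weights $1$ and $\frac32$ have dimensions $1$ and $2$. So after applying an element of $\mathrm O_2$, the fields $H,G^\pm,L$ of the two algebras have the same images.

The orthogonal complement of $L,\no{HH},\partial H$ in $K\otimes\bC_n[2]$ is therefore a line. Let $W$ be the nonzero vector on it for which the component of $W_{(1)}W$ along this line is $\lambda W$. It exists because $\lambda\neq0$ at $t=r$, and for large $r$ it specializes to the image of the field $W$ of $\WN$. Define $W^{i,*}$ by \eqref{rec}. Each OPE relation of $\cW_K$ now amounts to finitely many identities of rational functions. They hold at $t=r$ for all large $r$, so they hold identically. The resulting homomorphism is bijective in each weight, because it is so at $t=r$ for large $r$.
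\end{proof}

\begin{lemma}\label{lem:W}
If $n\leq1$, then $\tW\in\bC_n$. If $n\geq2$, then $f(t)\tW\in\bC_n$ for some polynomial $f$ without integer roots, and $\deg\tW\leq\frac32$.
\end{lemma}

\begin{proof}
Since $R$ is factorial and $\bC_n$ is free, it suffices to locate the poles of $\tW$.

\emph{The divisors $t=d$ with $d\in\ZZ$.} We work over the local ring of this divisor, where $c-1$ is a unit. By Lemma \ref{lem:gram}(1) and (3), the Gram determinant of $\bC_n[2]$ is a unit times $t^4(t-1)$, $t$ or $1$, according as $n=0$, $n=1$ or $n\geq2$. By \eqref{lamom}, it is in every case a unit times $c^3\omega$. The form is divisible by $c$. This is a condition only for $n=d=0$, where it follows from Lemma \ref{lem:gram}(1) because $M_\emptyset[2]=0$.

The Gram determinant of $L,\no{HH},\partial H$ is a nonzero constant times $c^3(c-1)$. These vectors thus span a unimodular sublattice for $c^{-1}\langle\,,\rangle$, which splits off. Its orthogonal complement is spanned by a multiple of $W$ whose norm is a unit times $\omega$. Hence $W$ and $\tW$ have no pole along $t=d$.

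Along every other divisor $c$ is a unit, so by \eqref{newW} it remains to study $D$.

\emph{The case $n\leq1$.} Here $\cA^\psi(U)$ contains $V^{\psi-n}(\gl(\ell\oplus U))$, where $\ell\subset E$ is the even line for $n=0$ and the odd line for $n=1$. Let $L'$ be the conformal vector of its coset by $\gl(\ell)\oplus\gl(U)$. The denominators in the Sugawara formulas are $\psi$, $\psi-1$ and $\psi-t-1+n$, so $L'\in\bC_n$. It commutes with $H$. Its central charge tends to $\pm2t$ as $\psi\to\infty$, whereas $c-1$ does not. Thus $L'\neq0,T$, and $D=\pm\gamma(2L'-T)$ has no pole where $c$ is a unit.

\emph{The case $n\geq2$.} Let $F_1$ be the part of $F$ acting on the odd part of $E$, and put $w=w_{F_1}$. Over $\CC[\psi,t]$, the module $\Gamma(\bA[2])$ is the direct sum of the span of $w,w_F$ and the part $\cB$ generated by fields of weight one. By \eqref{deg},
\[
w_{(1)}w\equiv\alpha w+\alpha'w_F\pmod\cB,\qquad \alpha,\alpha'\in\CC[\psi,t],\qquad \deg\alpha,\deg\alpha'\leq1.
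\]
The fields of weight one are spanned by $\fa$ and $H$, so they commute with $T$ and $D$. Over $K$, the span of $T,D$ is therefore a complement to $\cB$. We have $w_F\equiv-\psi T$, and $w\equiv yD+y'T$ with $y\neq0$. Using \eqref{DD}, we find
\[
4y'=\alpha,\qquad (4y\gamma)^2=\alpha^2-8\alpha'\psi .
\]
Since $\lambda/b$ and $\gamma/b$ are rational in $\psi$ and $t$, so are $D/b$ and $y\gamma$. Hence $y\gamma$ is a polynomial in $\psi,t$ of degree at most $1$ in $\psi$.

Next, $T$ has no pole along $\psi=1$ by Lemma \ref{lem:generic}. Neither, then, has
\[
2\langle w,T\rangle=-(c+3)\mu\,y+(c-1)y',
\]
and so neither has $y$. As $\gamma$ vanishes there, $y\gamma$ is divisible by $\psi-1$. We conclude that $y=b\,f_1(t)$ for a nonzero polynomial $f_1$.

Finally, $yD+y'T$ is the projection of $\pi w$ to the commutant of $H$:
\[
yD+y'T=\pi w-\frac3{2c}\big(H_{(-1)}H_{(1)}+H_{(-2)}H_{(2)}\big)\pi w .
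\]
Since $c$ is a unit of degree $1$, this vector lies in $\bC_n$ and has degree at most $2$. Therefore $f_1(t)D\in\bC_n$ and $\deg D\leq\frac32$. By \eqref{newW}, the same holds for $\tW$. The first part of the proof removes the integer roots of $f_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}
Let $\tW^{1,*}$ denote $H,G^\pm,L$, and define $\tW^{i,*}$ for $i\geq2$ by \eqref{rec}, starting from $\tW$. Let $\tcW\subset\cW_K$ be the $\CC[c,\mu]$-span of the PBW monomials in these fields. Let $\det_\Delta\in\CC(c,\mu)$ be the Gram determinant of the monomials of weight $\Delta$.

At $\mu=0$ and generic $c$, these monomials specialize to the PBW basis of Theorem \ref{input2}. They are therefore a basis of $\cW_K$. By Lemmas \ref{lem:gram} and \ref{lem:generic}, $\det_\Delta\neq0$.

\emph{Step 1: factors.} For each prime element $\fp$ of $B$ we choose a vertex subalgebra $\Lambda_\fp\subset\cW_K$ which is a form over the local ring $B_\fp$ and contains $H,G^\pm,L,\tW$.
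\begin{itemize}
\item For $\fp=\mu-\mu_{n,d}$ with $n\geq0$ and $d\in\ZZ$, take the localization of $\bC_n$ at $t=d$.
\item For $\fp=\mu+\mu_{n,d}$, take its image under the semilinear automorphism $\mu\mapsto-\mu$, $W\mapsto-W$, which sends $\tW$ to $-\tW$.
\item For $\fp=c-1$, take the localization of $\bC_0$.
\item Any other $\fp$ is prime to $c(c-1)(c+3)\omega$, since $c_{0,0}=0$ and $c_{0,-1}=-3$. Take the form of Theorem \ref{input2}.
\end{itemize}
The first three contain $\tW$ by Lemma \ref{lem:W}. Let $\ell_\fp$ be the colength in $\Lambda_\fp[\Delta]$ of the span of our monomials. Then
\begin{equation}\label{index}
\operatorname{ord}_\fp{\det}_\Delta=2\ell_\fp+\operatorname{ord}_\fp\big(\text{Gram determinant of }\Lambda_\fp[\Delta]\big)\geq0 .
\end{equation}
Thus $\det_\Delta$ lies in $B\cap\CC(c,\mu)=\CC[c,\mu]$, which is the ring of invariants of $b\mapsto-b$ and $b\mapsto b^{-1}$.

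Let $o_{n,d}$ be the multiplicity of $c-c_{n,d}$ in $\det_\Delta$. By \eqref{index} and Lemma \ref{lem:gram}(1),
\begin{equation}\label{lower}
o_{n,d}\geq\sum_{r-s=d}k_\Delta(n,r|s).
\end{equation}
The map $b\mapsto b^{-1}$ sends $c_{n,d}$ to $c_{d,n}=c_{-d-1,-n-1}$, so it permutes the factors $c-c_{n,d}$ with $n\geq0$. Hence
\begin{equation}\label{factor}
{\det}_\Delta=q\prod_{n\geq0,\ d\in\ZZ}(c-c_{n,d})^{o_{n,d}},\qquad q\in\CC[c,\mu].
\end{equation}
Consider the total degree in $b$ and $\mu$. Each $c-c_{n,d}$ has total degree $2$. The polynomial $q\in\CC[b^2+b^{-2},\mu]$ has positive total degree unless it is constant.

\emph{Step 2: degree.} The \emph{height} of a monomial is the sum of the indices $i$ of its factors $\partial^m\tW^{i,*}$. Let $h_\Delta$ be the sum of the heights of all monomials of weight $\Delta$. For fixed $n$,
\[
\sum_{r,s\geq0}k_\Delta(n,r|s)=\sum_\nu|\nu|\dim M_\nu[\Delta].
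\]
By \eqref{decomp} and \eqref{Sigma}, this is the total number of factors with $i>n$ in all monomials of weight $\Delta$. Summing over $n\geq0$ gives
\begin{equation}\label{count}
\sum_{n,r,s\geq0}k_\Delta(n,r|s)=h_\Delta .
\end{equation}

Choose $n\geq2$ such that the top homogeneous part of $\det_\Delta$ does not vanish at $(b,\mu)=(1,2n+1)$. The total degree of $\det_\Delta$ is then its order of growth in $b$ after the substitution $\mu=\mu_{n,t}$. In $K\otimes\bC_n$, Lemmas \ref{lem:generic} and \ref{lem:W} together with \eqref{deg} give $\deg\tW^{i,*}\leq\frac{i+1}2$ by induction on $i$. By \eqref{bounded}, $b^{-i}\tW^{i,*}$ lies in $\bA_\infty$. Two monomials of heights $h$ and $h'$ therefore pair to $O(b^{h+h'})$, and $\det_\Delta$ has total degree at most $2h_\Delta$.

\emph{Step 3: conclusion.} Comparing this bound with \eqref{lower}, \eqref{factor} and \eqref{count}, we see that $q$ is constant and that \eqref{lower} is an equality. This proves \eqref{det}. By \eqref{index}, every $\ell_\fp$ is zero, so our monomials are a basis of every $\Lambda_\fp$. Their structure constants thus lie in $B\cap\CC(c,\mu)=\CC[c,\mu]$, and $\tcW$ is a freely generated vertex algebra over this ring. Every factor $c-c_{n,d}$ occurs in some weight, which gives the simplicity criterion.

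It also follows that $\tcW$ agrees with $\WN$ wherever $c(c-1)(c+3)\omega$ is invertible. For fixed $c\neq0,1,-3$, the ratio $\lambda^2/\omega$ is a nonconstant fractional linear function of $\mu^2$. The only curve in the parameter space of $\WN$ that we have missed is therefore $\mu=\infty$. The fields $\mu^{1-i}\tW^{i,*}$ are regular along it. As $\mu\to\infty$ with $c$ fixed we may take $\psi\sim\mu^2$. Then $c_{0,d}\to3d$, and $c_{n,d}\sim-3n(n+1)\mu^2$ for $n\geq1$. By the count in Step 2, the Gram determinant of the rescaled monomials tends to a nonzero constant times $\prod_d(c-3d)^{o_{0,d}}$. So $\mu=\infty$ is not a truncation curve. \qed

\section{Dualities of Feigin--Frenkel type}\label{sec:FF}

\begin{proposition}\label{prop:regular}
In the $\cN=2$ family, every point $(\psi,d)$ with $\psi\notin\QQ$ and $d\in\ZZ$ is regular, and $\tcW(c_{n,d},\mu_{n,d})\cong\bC_n(\psi,d)$.
\end{proposition}

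\begin{proof}
Let $\cO$ be the local ring of $R$ at this point. By Lemmas \ref{lem:generic} and \ref{lem:W}, $\cO\otimes\tcW\subset\cO\otimes\bC_n$. Let $\delta\in\cO$ be the determinant of this inclusion in weight $\Delta$. By Lemma \ref{lem:gram}(1) and equality in \eqref{lower}, $\det_\Delta$ is a unit times $\delta^2g_\Delta(t-d)^{o_{n,d}}$.

Since $b$ and $b^{-1}$ are linearly independent over $\QQ$, the only prime factor of \eqref{det} that can vanish at our point is $\mu-\mu_{n,d}$. So $\det_\Delta$ is also a unit times $(t-d)^{o_{n,d}}$. Hence $\delta$ and $g_\Delta$ are units.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals}]
Part (1) follows from Propositions \ref{prop:regular} and \ref{prop:ev} and Theorem \ref{thm:chain}. In particular the images of the $\tW^{i,*}$ strongly generate $\CN^\psi(n,r|s)$. If $rs>0$, this set is minimal by Theorem \ref{thm:nodecouple}.
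\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Let $(n',r'|s')$ be the labels on the right side, and put $d'=r'-s'$. If $r\geq s$, then $(n',d')=(d,n)$, and we take $b'=-b^{-1}$. If $r<s$, then $(n',d')=(-d-1,-n-1)$, and we take $b'=b^{-1}$. In both cases $b'^2=\psi^{-1}$ and
\[
\mu_{n',d'}(b')=\mu_{n,d}(b),\qquad c_{n',d'}(\psi^{-1})=c_{n,d}(\psi),\qquad \min(r',s')=\min(r,s).
\]
By Theorem \ref{thm:ideals}(1), the two cosets are quotients of the same algebra by the same member of its chain of ideals.

The two kernels agree at every irrational $\psi$, so they also agree over $\CC(b)$. The resulting isomorphism matches the generators $H,bG^\pm,L,b\tW$, which are rational in $\psi$ on both sides. It is therefore defined over $\CC(\psi)$.
\end{proof}

\section{Triality for arbitrary labels}\label{sec:tri}

We now turn to the $\cN=0$ family. Write $\psi=-\epsilon_2/\epsilon_1$ with $\epsilon_1+\epsilon_2+\epsilon_3=0$. The isomorphisms of Theorem \ref{thm:triality} say that $Y^\psi_{N_1,N_2,N_3}$ does not depend on the ordering of the three pairs $(\epsilon_i,N_i)$.

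Let $\cH$ be the rank one Heisenberg algebra, and let $\cW(c,\lambda)$ be the universal algebra of \cite{Lin}. In this section $c$ and $\lambda$ denote its parameters. It is freely generated of type $\cW(2,3,\dots)$. As a vertex algebra it is generated by its conformal vector $L'$ and a primary field $W^3$ of weight $3$, and $W^3\mapsto-W^3$ defines an automorphism.

\begin{theorem}[{\cite[Theorems 1.1, 6.1 and 7.1]{CL2}}]\label{input0}
Suppose that $\psi$ is generic and that some $N_i$ is zero. Then $Y^\psi_{N_1,N_2,N_3}$ does not depend on the ordering. Unless the labels are $0,0,m$ with $m\leq2$, it is a quotient of $\cH\otimes\cW(c,\lambda)$, where
\begin{equation}\label{clam}
c=\prod_{i=1}^3\Big(\frac x{\epsilon_i}-1\Big),\qquad \frac1\lambda=\prod_{i=1}^3\Big(\frac x{\epsilon_i}-2\Big),\qquad x=\sum_{i=1}^3N_i\epsilon_i .
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:weak}
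Let $\psi$ be transcendental. As a vertex algebra, $\bC_n(\psi,d)$ is generated in weights at most $3$ if $n\leq1$, and in weights at most $n+3$ in general.
\end{lemma}

\begin{proof}
It suffices to prove this in the large level limit. The operator $\pi$ preserves $\bA_\infty$. In the limit the currents $\fa$ split off as free fields, and the limit of $\bC_n$ is strongly generated by the rescaled fields $\pi Z_0$ and the bilinears $j_l=\sum_i\no{Q^i\partial^lP_i}$ of weight $n+1+l$.

By Theorem \ref{generic}, the limiting bracket $[Q^i{}_\xi P_{i'}]$ is a nonzero multiple of $\delta_{ii'}\xi^n$. Identify $j_l$ with $z^l$. Modulo derivatives and the vacuum, Wick's formula shows that $[j_k{}_\xi j_l]$ is a nonzero multiple of
\[
z^k(z+\xi)^{n+l}-z^l(z-\xi)^{n+k}.
\]
Choose $k\in\{1,2\}$ with $n+k$ even. The coefficient of $\xi^{n+k-1}$ is $\big(\binom{n+l}{n+k-1}+n+k\big)z^{l+1}\neq0$. Hence $j_0$ and $j_k$ generate all the $j_l$.
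\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triality}]
The last assertion follows from Theorem \ref{thm:nodecouple}. For the triality, it suffices by definition to compare the orderings with $N_2\leq N_3$. For such an ordering put $n=N_3-N_2$ and $d=N_2-N_1$, so that $x=n\epsilon_3-d\epsilon_1$. Then
\[
Y^\psi_{N_1,N_2,N_3}=\bC_n(\psi,d)/\cI_j,\qquad j=\min(N_1,N_2,N_3).
\]
By Theorem \ref{thm:chain} and Lemma \ref{lem:gram}(3), it is enough to show that $\bC_n(\psi,d)$ does not depend on the ordering.

Let $\cO=\CC[[y^{1/2}]]$, put $t=d-y/\epsilon_1$, and let $\Lambda=\cO\otimes_R\bC_n$. Over the fraction field of $\cO$, choose a Heisenberg field and a primary field of weight $3$ in its commutant, both in the standard normalization. They are unique up to sign. Interpolating Theorem \ref{input0} from $U=\CC^r$, as in Lemma \ref{lem:generic}, identifies $\Lambda$ with an $\cO$-form of $\cH\otimes\cW(c,\lambda)$. Here $c,\lambda$ are given by \eqref{clam} with $x+y$ in place of $x$, so they do not depend on the ordering. We show that all these forms coincide, up to $W^3\mapsto-W^3$.

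Put $N_i'=N_i-j$. For the $(r+1)\times(s+1)$ rectangle $\nu$, the space $M_\nu$ starts in weight $(r+1)(s+1)(n+r+1)$. Thus $\cI_m$ starts in weight $\zeta_m=\prod_i(N'_i+m+1)$, and $\zeta_1\geq8$. For $\Delta<\zeta_1$, Lemma \ref{lem:gram} shows that the elementary divisors of the form on $\Lambda[\Delta]$ are $1$ and $y$, the latter with multiplicity $\dim\cI_0[\Delta]$. By Theorem \ref{input0} applied to the labels $N_i'$,
\begin{equation}\label{sameorder}
\text{for $\Delta<\zeta_1$, the order of the Gram determinant of $\Lambda[\Delta]$ does not depend on the ordering.}
\end{equation}
In particular $\Lambda[1]$ does not depend on the ordering.

\emph{Step 1: weights at most $3$.} Suppose that the labels are not all equal. Then $\Lambda[1]$ is unimodular, so $\Lambda=\cH\otimes\Lambda'$ with $L'\in\Lambda'$. Since $L'_{(1)}$ acts by $2$ on the rank one module $\Lambda'[2]$, we have $\Lambda'[2]=\cO L'$. Since $L'_{(2)}\partial L'=4L'$, we have $\Lambda'[3]=\cO\partial L'\oplus\cO\,aW^3$ for some scalar $a$. By \eqref{sameorder}, the order of $a$ does not depend on the ordering.

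Suppose that the labels are equal, so that $n=d=0$. Then $y^{-1}\langle\,,\rangle$ is unimodular in weights $1,2,3$, and $c$ is a unit. Let $u$ span $\Lambda[1]$. The Gram determinant of $L,\no{uu},\partial u$ has order $3$ in $y$, so these vectors are a basis of $\Lambda[2]$. Let $\Lambda_0\subset\Lambda[3]$ be spanned by $\partial\Lambda[2]$, $\no{uL}$ and $\no{uuu}$. It does not depend on the ordering, and it spans the orthogonal complement of $W^3$. Its five generators remain independent at $y=0$, because in the large level limit $u$ and $L$ become nonzero multiples of $j_0$ and $j_1-\frac12\partial j_0$.

Thus $\Lambda_0$ is a primitive sublattice of corank one in a unimodular lattice. Let $\Lambda_1=\cO\,aW^3$ be its orthogonal complement. Then $\Lambda[3]/(\Lambda_0\oplus\Lambda_1)$ is the graph of an anti-isometry $\Lambda_0^*/\Lambda_0\to\Lambda_1^*/\Lambda_1$. This determines the order of $a$. Both modules are cyclic, so the anti-isometry is unique up to sign, and $W^3\mapsto-W^3$ changes the sign.

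In both cases we may therefore assume that all the forms $\Lambda$ agree in weights at most $3$. Let $\Lambda^\circ$ be the subalgebra generated by these weights.

\emph{Step 2: $\Lambda=\Lambda^\circ$.} We use Lemma \ref{lem:weak} and Nakayama's lemma. They prove the claim for $n\leq1$, and for $n\geq2$ they reduce it to weights at most $n+3$.

If $n\geq2$ and $d\neq0$, then $\zeta_0\geq2(n+1)>n+3$. In these weights $\bC_n(\psi,d)$ coincides with $Y^\psi_{N'_1,N'_2,N'_3}$, which is generated in weights at most $3$ by Theorem \ref{input0}.

If $n\geq2$ and $d=0$, then $(N'_1,N'_2,N'_3)=(0,0,n)$. The ordering $(n,0,0)$ has $N_3-N_2=0$, so its form is $\Lambda^\circ$. By \eqref{sameorder}, the inclusion $\Lambda^\circ\subset\Lambda$ is an equality below weight $\zeta_1=4(n+2)$, and hence in weights at most $n+3$.

So $\bC_n(\psi,d)\cong\Lambda^\circ/y^{1/2}\Lambda^\circ$ for every ordering.
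\end{proof}

\end{document}
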